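\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\Sg}{\Sigma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\var}{\operatorname{var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\fyx}{F_{Y\to X}}
\newcommand{\fxy}{F_{X\to Y}}
\newcommand{\fins}{F_{Y.X}}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\pf}{\par\smallskip\noindent{\it Proof}. }
\newcommand{\rks}{\par\medskip\noindent{\it Remarks}.\par}
\newcommand{\done}{\hfill$\Box$\par}

\title{An Elementary Route to State Space\\ Granger-Geweke Causality Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solo showed that the innovations model of a subvector, or of a downsampled version, of a state space process is obtained by solving one Riccati equation. This theorem is what makes Geweke's causality measures computable from a joint model. The existing proofs invoke the general theory of algebraic Riccati equations and then verify its hypotheses.

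We give a short proof, under the same assumptions, that uses no Riccati theory, no controllability test and no spectral factorization theorem. Firstly, the submodel theorem follows from one projection and two matrix identities. Secondly, a telescoping sum shows that downsampling is a special case of taking a submodel.

We also give direct proofs of the accompanying results on causality measures and on filtering. The further claim that strong non-causality survives downsampling is shown to be false.
\end{abstract}

\section{Introduction}

Granger causality \cite{Gr,Sims} compares the prediction of a time series from its own past with its prediction from the past of a larger system. Geweke \cite{Ge} turned the comparison into measures of strength, in both time and frequency. To evaluate them from a joint model one needs the innovations model of each part of the system. If the data are recorded slowly, as in fMRI, one also needs the innovations model of the downsampled system.

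The main theorem of Solo \cite{Solo} is that both models are given by a discrete algebraic Riccati equation (DARE). It is stated there in two parts, Theorem I for submodels and Theorem III for downsampling. It underlies later work on multiscale causality \cite{Faes} and on the distribution of causality estimators \cite{GB}.

Two proofs are known to us. Solo quotes the existence, uniqueness and stability theorem for the DARE from \cite{KSH}. To meet its hypotheses he removes the correlation between state and observation noise, takes a square root of the resulting Schur complement, and applies the Popov-Belevitch-Hautus test. This is done once for submodels and again for downsampling. Barnett and Seth \cite{BS15} obtained the submodel result at about the same time. They quote the DARE theorem from \cite{LR}, together with the theorem that a subprocess of an invertible ARMA process is invertible \cite{NR}. Both proofs therefore leave the main work to cited results.

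Here none of those results is needed, because of two observations. Let the joint model have matrices $A,B,C$, so that $N=A-BC$ is stable, and let $J$ select the observed components. Firstly, for \emph{every} gain $G$,
\[
A-GJC=N+(B-GJ)C .
\]
The matrix $B-GJ$ is the one through which noise enters the estimation error. So a mode of the error that receives no noise is a mode of $N$, and is stable. This replaces the whole discussion of stabilizability. Secondly,
\[
A^m-N^m=\sum_{r=0}^{m-1}A^{m-1-r}B\,CN^r .
\]
This exhibits the downsampled process as a subvector of another innovations model, so that it needs no separate proof.

The remaining ingredients are classical, and we prove them as we go. Projecting the state on the infinite past, completing the square in the gain, and testing a Lyapunov equation on an eigenvector are all standard in filtering \cite{AM,HD,KSH}. So is the grouping of consecutive samples into blocks \cite{CADF}. Our contribution is the combination, in which the whole proof is shorter than the reduction to the general theory together with that theory.

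For completeness we then deal with the other theorems of \cite{Solo}, following its arXiv version. Theorems II, IV and V there are recovered quickly. Theorem VI, on filtering, is proved without factorizing any spectrum; its part (c) requires a quantifier, which we supply. Theorem VII(a), on downsampling, is false and we give a counterexample. Related results on filtering and subsampling are in \cite{ADD,BS17}.

Section 2 fixes the model. Sections 3 and 4 contain the complete proof of the main theorem. Section 5 derives the causality measures, section 6 treats filtering, and section 7 gives the counterexample. Section 8 concludes.

\subsection{Acronyms and Notation}

ISS stands for innovations state space and GEM for Geweke causality measure. We write wgc and sgc for weakly and strongly Granger causes, and dn-wgc and dn-sgc for their negations. Theorem $n$ of \cite{Solo} is referred to as S-$n$.

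Processes are real, have mean zero and are second order stationary. Prediction means linear least squares prediction. $\cH_t(u)$ is the closed linear span of the components of $u_s$, $s\le t$, and $\cH_\infty(u)$ is the closed span over all $s$. The innovation of $u$ is $u_t$ minus its projection on $\cH_{t-1}(u)$. $L$ is the lag operator, and in spectra $L=e^{-j\lambda}$. A star denotes conjugate transpose, and $M\ge M'$ means that $M-M'$ is positive semi-definite. A matrix is stable when its spectral radius is less than $1$.

\section{State Space}

We say that $z_t$ has the \emph{ISS model} $(A,C,B,\Sg)$ if
\begin{equation}\label{iss}
\xi_{t+1}=A\xi_t+B\ep_t,\qquad z_t=C\xi_t+\ep_t ,
\end{equation}
where $\ep_t$ is white noise with variance $\Sg$, and the following holds.

\hd{Condition ISS}. $\Sg$ is positive definite, and both $A$ and $N=A-BC$ are stable.

\medskip\noindent
These are the standing assumptions of \cite{Solo}, including its Condition Ev. Minimality is not assumed. The state is the stationary solution $\xi_t=\sum_{r\ge0}A^rB\ep_{t-1-r}$. Thus
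\[
z_t=H(L)\ep_t,\qquad H(L)=I+LC(I-LA)^{-1}B .
\]

\hd{Result I}. For an ISS model:

(a) $H(L)$ has a stable one-sided inverse, $\cH_t(z)=\cH_t(\ep)$, and $\ep_t$ is the innovation of $z_t$.

(b) The spectrum is $f_Z=H\Sg H^*$, and $\int_{-\pi}^{\pi}\ln\det f_Z\,\frac{d\lambda}{2\pi}=\ln\det\Sg$.

\pf Since $\xi_{t+1}=N\xi_t+Bz_t$, we have $\xi_t=\sum_{r\ge0}N^rBz_{t-1-r}$. With $\ep_t=z_t-C\xi_t$ this gives (a). For (b), the rule $\det(I+MM')=\det(I+M'M)$ gives
\[
\det H(L)=\det(I-LN)/\det(I-LA).
\]
Numerator and denominator are products of factors $1-\mu L$ with $|\mu|<1$. For each such factor $\ln|1-\mu e^{-j\lambda}|$ integrates to zero. \done

\section{Submodels}

Let $J$ be a matrix of full row rank and put $u_t=Jz_t$. For $\Pi\ge0$ define
\[
V_\Pi=J(C\Pi C^T+\Sg)J^T>0,\qquad K_\Pi=(A\Pi C^T+B\Sg)J^TV_\Pi^{-1}.
\]
The DARE is the equation $\Pi=\cR(\Pi)$, where
\begin{equation}\label{dare}
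\cR(\Pi)=A\Pi A^T+B\Sg B^T-K_\Pi V_\Pi K_\Pi^T .
\end{equation}
In the notation of \cite{Solo} its noise parameters are $[Q,R,S]=[B\Sg B^T,J\Sg J^T,B\Sg J^T]$. The choice $J=[I,0]$ in the next theorem gives S-I.

\hd{Theorem I}. Let $z_t$ have the ISS model $(A,C,B,\Sg)$. Then the DARE has exactly one solution $P\ge0$, and $u_t$ has the ISS model $(A,JC,K_P,V_P)$. In particular $A-K_PJC$ is stable.

\pf For any gain $G$ put $F=A-GJC$ and $D=B-GJ$. Multiplying out gives, for all $\Pi\ge 0$,
\begin{align}
F&=N+DC,\label{key}\\
F\Pi F^T+D\Sg D^T&=\cR(\Pi)+(G-K_\Pi)V_\Pi(G-K_\Pi)^T.\label{sq}
\end{align}

\underline{Existence}. Let $\hat\xi_t$ be the projection of $\xi_t$ on $\cH_{t-1}(u)$. Put $e_t=\xi_t-\hat\xi_t$ and $P=\var e_t$; by stationarity $P$ does not depend on $t$. The vectors $e_t$ and $\ep_t$ are orthogonal to each other and to $\cH_{t-1}(u)$. Hence
\[
\nu_t=u_t-JC\hat\xi_t=J(Ce_t+\ep_t)
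\]
is the innovation of $u_t$. It is white, with variance $V_P$, and $\cH_t(u)=\cH_{t-1}(u)\oplus\operatorname{span}\nu_t$.

Now write $\xi_{t+1}=A\hat\xi_t+(Ae_t+B\ep_t)$. The bracket is orthogonal to $\cH_{t-1}(u)$ and has covariance $K_PV_P$ with $\nu_t$. So projecting on $\cH_t(u)$ gives
\begin{equation}\label{sub}
\hat\xi_{t+1}=A\hat\xi_t+K_P\nu_t,\qquad u_t=JC\hat\xi_t+\nu_t .
\end{equation}
It follows that $Ae_t+B\ep_t=e_{t+1}+K_P\nu_t$. Each side is a sum of orthogonal terms, and equating variances gives $P=\cR(P)$.

\underline{Stability}. Let $\Pi\ge0$ be any solution and take $G=K_\Pi$. By (\ref{sq}),
\begin{equation}\label{lyap}
\Pi=F\Pi F^T+D\Sg D^T .
\end{equation}
Suppose $q^*F=\mu q^*$ with $q\ne0$ and $|\mu|\ge1$. Then
\[
(q^*D)\Sg(q^*D)^*=(1-|\mu|^2)\,q^*\Pi q\le0,
\]
so $q^*D=0$. By (\ref{key}), $q^*N=\mu q^*$, which contradicts the stability of $N$. Thus $F$ is stable. In particular (\ref{sub}) is an ISS model.

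\underline{Uniqueness}. Keep $\Pi,F,D$ as above and let $\Pi'\ge0$ be another solution. By (\ref{sq}), $\Pi'\le F\Pi'F^T+D\Sg D^T$. Subtracting (\ref{lyap}) and iterating,
\[
\Pi'-\Pi\le F^k(\Pi'-\Pi)(F^T)^k\to0 .
\]
So $\Pi'\le\Pi$, and by symmetry $\Pi'=\Pi$. \done

\rks
(i) Numerical DARE solvers return a symmetric solution for which $F$ is stable. By (\ref{lyap}) such a solution equals $\sum_k F^kD\Sg D^T(F^T)^k\ge0$, so it is $P$.

(ii) $P$ can be singular; for example $J=I$ gives $P=0$. The words ``positive definite solution'' in Result I of \cite{Solo} should read ``positive semi-definite solution'', as they do in the appendix there.

\section{Downsampling}

Fix $m\ge1$ and put
\[
Q_m=\sum_{r=0}^{m-1}A^rB\Sg B^T(A^T)^r,\qquad S_m=A^{m-1}B\Sg .
\]
The choice $J=I$ in the next theorem gives S-III. A general $J$ gives any submodel of the downsampled process in the same step.

\hd{Theorem II}. Let $z_t$ have the ISS model $(A,C,B,\Sg)$ and let $J$ have full row rank. Then the equation
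\begin{gather*}
P=A^mP(A^m)^T+Q_m-KVK^T,\\
V=J(CPC^T+\Sg)J^T,\qquad K=(A^mPC^T+S_m)J^TV^{-1},
\end{gather*}
has exactly one solution $P\ge0$, and $Jz_{mk}$ has the ISS model $(A^m,JC,K,V)$.

\pf Define
\[
\eta_k=\begin{bmatrix}\ep_{mk}\\ \ep_{mk+1}\\ \vdots\\ \ep_{mk+m-1}\end{bmatrix},\qquad
\mathbf C=\begin{bmatrix}C\\ CN\\ \vdots\\ CN^{m-1}\end{bmatrix},\qquad
\mathbf B=[A^{m-1}B,\dots,AB,B].
\]
Then $\eta_k$ is white with variance $\boldsymbol\Sg=\diag(\Sg,\dots,\Sg)>0$, and $\xi_{m(k+1)}=A^m\xi_{mk}+\mathbf B\eta_k$. Since $BC=A-N$, the following sum telescopes:
\[
\mathbf B\mathbf C=\sum_{r=0}^{m-1}A^{m-1-r}(A-N)N^r=A^m-N^m .
\]
So $A^m-\mathbf B\mathbf C=N^m$ is stable, and $\zeta_k=\mathbf C\xi_{mk}+\eta_k$ has the ISS model $(A^m,\mathbf C,\mathbf B,\boldsymbol\Sg)$.

The first block of $\zeta_k$ is $z_{mk}$. Thus $Jz_{mk}=\mathbf J\zeta_k$ with $\mathbf J=[J,0,\dots,0]$. Now apply Theorem I, noting that
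\[
\mathbf J\mathbf C=JC,\qquad \mathbf J\boldsymbol\Sg\mathbf J^T=J\Sg J^T,\qquad
\mathbf B\boldsymbol\Sg\mathbf B^T=Q_m,\qquad \mathbf B\boldsymbol\Sg\mathbf J^T=S_mJ^T. \tag*{$\Box$}
\]

\medskip\noindent{\it Remark}. The proof of S-III treats an eigenvector of $N^m$ as an eigenvector of $N$, which it need not be. No such step arises here.

\medskip
This completes the proof of the main theorem.

\section{Granger Causality}

\subsection{Definitions}

Split $z_t=(x_t^T,y_t^T)^T$ and partition $\ep_t,B,C,H,\Sg$ to match. Let $\nu_t$ be the innovation of $x_t$ alone and $\Omega_X$ its variance; $\Omega_Y$ is defined likewise. Consider predicting $x_t$ from three increasing sets of data: $\cH_{t-1}(x)$; then $\cH_{t-1}(z)$; then $\cH_{t-1}(z)$ together with $y_t$. The errors are $\nu_t$, $\ep_{X,t}$ and $\ep_{X,t}-\Sg_{XY}\Sg_Y^{-1}\ep_{Y,t}$. Their variances satisfy
\begin{equation}\label{chain}
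\Omega_X\ \ge\ \Sg_X\ \ge\ \Sg_{X|Y}:=\Sg_X-\Sg_{XY}\Sg_Y^{-1}\Sg_{YX}\ >\ 0 .
\end{equation}

\hd{Definition: Weak and Strong Causality} \cite{Ca,Solo}. $y_t$ dn-wgc $x_t$ if the first two variances agree. This is the same as $\nu_t=\ep_{X,t}$, that is, $\nu_t\perp\cH_{t-1}(z)$. $y_t$ dn-sgc $x_t$ if all three agree.

\hd{Definition: GEMs} \cite{Ge}. Let $f_X$ be the spectrum of $x_t$, and $f_e$ the spectrum of its projection on $\cH_\infty(\ep_X)$. Then
\[
\fyx=\ln\frac{\det\Omega_X}{\det\Sg_X},\qquad
\fins=\ln\frac{\det\Sg_X\det\Sg_Y}{\det\Sg},\qquad
f_{Y\to X}(\lambda)=\ln\frac{\det f_X}{\det f_e}.
\]
The measures from $X$ to $Y$ are defined symmetrically, and the total measure is $\fyx+\fxy+\fins$.

\medskip\noindent
These definitions involve only projections. So they apply to any process with a continuous positive definite spectrum, $\ep_t$ being its innovation, and they depend only on that spectrum.

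\subsection{GEMs for State Space Models}

The next theorem contains S-II, S-IV, S-Va and S-Vb.

\hd{Theorem III}. Let $z_t$ have the ISS model $(A,C,B,\Sg)$. Let $P,K_P$ be given by Theorem I with $J=[I,0]$, and put $W=\Sg_{YX}\Sg_X^{-1}$.

(a) $\Omega_X=\Sg_X+C_XPC_X^T$, $f_X=h_X\Omega_Xh_X^*$ and $f_e=H_e\Sg_XH_e^*$, where
\[
h_X=I+LC_X(I-LA)^{-1}K_P,\qquad H_e=I+LC_X(I-LA)^{-1}(B_X+B_YW).
\]
Also $\int_{-\pi}^\pi\ln\det f_X\,\frac{d\lambda}{2\pi}=\ln\det\Omega_X$.

(b) $\fyx\ge0$, $\fins\ge0$ and $\fyx+\fins=\ln(\det\Omega_X/\det\Sg_{X|Y})$.

(c) The following are equivalent: $y_t$ dn-wgc $x_t$; $\fyx=0$; $f_X\equiv f_e$; $H_{XY}\equiv0$; $C_XA^rB_Y=0$ for all $r\ge0$.

(d) The following are equivalent: $y_t$ dn-sgc $x_t$; $\fyx+\fins=0$; the conditions in (c) hold and $\Sg_{XY}=0$.

\pf \underline{(a)}. The statements about $\Omega_X$ and $f_X$ are Theorem I and Result I(b). Since $H_e=H_{XX}+H_{XY}W$,
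\[
x_t=H_e(L)\ep_{X,t}+H_{XY}(L)(\ep_{Y,t}-W\ep_{X,t}).
\]
The last bracket is white, is orthogonal to $\cH_\infty(\ep_X)$, and has variance $\Sg_{Y|X}>0$. This gives the formula for $f_e$, and also
\begin{equation}\label{split}
f_X=f_e+H_{XY}\Sg_{Y|X}H_{XY}^* .
\end{equation}

\underline{(b)}. Use (\ref{chain}) and $\det\Sg=\det\Sg_Y\det\Sg_{X|Y}$.

\underline{(c)}. If $M\ge M'>0$, then $\det M=\det M'$ only when $M=M'$. So the first two conditions are equivalent. The last three are equivalent by (\ref{split}) and $H_{XY}=\sum_{r\ge0}C_XA^rB_YL^{r+1}$.

If $\nu_t=\ep_{X,t}$, then $x_t=h_X(L)\ep_{X,t}$ lies in $\cH_\infty(\ep_X)$, so $f_X=f_e$. Conversely let $H_{XY}=0$. Then $H$ and $H^{-1}$ are block lower triangular, so $\cH_t(x)=\cH_t(\ep_X)$. As $H_{XX}(0)=I$, the innovation of $x_t$ is $\ep_{X,t}$.

\underline{(d)}. This follows from (b), (c) and (\ref{chain}), since $\Sg_X=\Sg_{X|Y}$ exactly when $\Sg_{XY}=0$. \done

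\section{Effect of Filtering on Granger Causality Measures}

By a \emph{filter} we mean a stable, one-sided, full rank filter: $\Phi(L)=\sum_{r\ge0}\Phi_rL^r$ has real, absolutely summable coefficients, and $\det\Phi(w)\ne0$ for $|w|=1$. It is \emph{minimum phase} if its inverse is also a filter. This holds exactly when $\det\Phi(w)\ne0$ for $|w|\le1$. For rational $\Phi$ that is elementary. In general it is Wiener's lemma \cite{Wi}: an absolutely summable power series with no zero in the closed unit disc has an absolutely summable reciprocal. A scalar filter $\psi$ is \emph{all pass} if $|\psi(w)|=1$ for $|w|=1$.

\hd{Theorem IV}. Let $\Phi=\diag(\Phi_X,\Phi_Y)$ be a filter and put $\bar z_t=\Phi(L)z_t$.

(a) If $\Phi$ is minimum phase, then for every ISS model $\bar z_t$ and $z_t$ have the same GEMs.

(b) The same holds if $\Phi=\psi\bar\Phi$, with $\psi$ scalar all pass and $\bar\Phi$ minimum phase.

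(c) In every other case $\Phi$ changes the GEMs of some ISS model. Specifically, let $z_t$ be white with variance $\left[\begin{smallmatrix}I&R^T\\R&I\end{smallmatrix}\right]>0$, so that $\fyx=\fxy=0$. Then, for all $R$ outside a proper linear subspace, one of $\bar x_t,\bar y_t$ wgc the other.

\pf \underline{(a)}. We have $\cH_t(\bar x)=\cH_t(x)$ and $\cH_t(\bar y)=\cH_t(y)$. So the innovations of $z,x,y$ are simply multiplied by the nonsingular matrices $\Phi(0),\Phi_X(0),\Phi_Y(0)$, whose determinants cancel in the time domain GEMs. The space $\cH_\infty(\ep_X)$ is unchanged, and projection on it commutes with filtering. Thus $f_X$ and $f_e$ become $\Phi_Xf_X\Phi_X^*$ and $\Phi_Xf_e\Phi_X^*$, and again the determinants cancel.

\underline{(b)}. The factor $\psi$ does not alter the spectrum.

\underline{(c)}. The function $\det\Phi$ has finitely many zeros in the unit disc. Suppose the whole matrix $\Phi(a)$ vanishes at some $|a|<1$. Divide $\Phi$ by $(w-a)/(1-\bar aw)$, and also by the conjugate factor if $a$ is not real. This removes a scalar all pass factor. The quotient is a filter, because $\Phi(w)/(w-a)$ has the absolutely summable coefficients $\sum_{s>r}\Phi_sa^{s-r-1}$. Its determinant has fewer zeros, counted with multiplicity. So we may assume that $\Phi(a)\ne0$ for all $|a|<1$.

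Since we are not in case (b), $\Phi(a)$ is singular for some $|a|<1$. Then one of its two blocks is singular while the other is not zero. Exchanging $x$ and $y$ if necessary, we have $\Phi_X(a)v=0$ for some $v\ne0$, and $\Phi_Y(a)\ne0$. Hence $\Phi_Y(a)Rv\ne0$ for all $R$ outside a proper subspace. Fix such an $R$ and put
\[
\theta=\sum_{r\ge0}a^r\,x_{-r}^Tv .
\]
Since $z_t$ is white,
\[
E(\bar x_{-s}\theta)=a^s\Phi_X(a)v=0\quad(s\ge0),\qquad E(\bar y_0\theta)=\Phi_Y(a)Rv\ne0 .
\]
Replacing $\theta$ by its real or its imaginary part, we get a real $\theta\in\cH_\infty(x)$ that is orthogonal to $\cH_0(\bar x)$ but not to $\bar y_0$.

Now $\Phi_X$ has a bounded inverse on the unit circle. So, with $\bar\nu_t$ the innovation of $\bar x_t$,
\[
\cH_\infty(x)=\cH_\infty(\bar x)=\cH_0(\bar x)\oplus\overline{\operatorname{span}}\{\bar\nu_t:t\ge1\}.
\]
Our $\theta$ lies in the second summand. Therefore some $\bar\nu_t$ with $t\ge1$ is correlated with $\bar y_0$, which means that $\bar y_t$ wgc $\bar x_t$. \done

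\rks
(i) This is S-VI. Part (c) is stated there without a quantifier, and it cannot hold for every model. If $x$ and $y$ are uncorrelated at all lags, every GEM is zero before and after filtering. As stated above, (c) is the exact converse of (b).

(ii) Part (a) is well known; see \cite{Ge} and \cite[Appendix B]{BS17}. The last step of (c) is the idea behind Sims' characterization of non-causality \cite{Sims}. Anderson, Deistler and Dufour \cite{ADD} also give necessary and sufficient conditions for a filter not to induce causality.

\section{Downsampling and the Direction of Granger Causality}

Now let $\bar z_k=z_{mk}$. S-VII(a) asserts that if $y_t$ dn-sgc $x_t$, then $\bar y_k$ dn-sgc $\bar x_k$; the assertion is repeated in \cite{BS17}. S-VII(b) says that weak non-causality is in general lost. One example confirms (b) and refutes (a).

\hd{Theorem V}. There is a bivariate ISS model in which $x_t$ wgc $y_t$ and $y_t$ dn-sgc $x_t$, while for $m=2$, $\bar y_k$ wgc $\bar x_k$ and $\bar x_k$ dn-sgc $\bar y_k$.

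\pf Let $\ep_t=(a_t,b_t)^T$ be white with variance $I$, and put
\[
x_t=a_t+\tfrac12a_{t-3},\qquad y_t=a_{t-1}+b_t .
\]
With the state $\xi_t=(a_{t-1},a_{t-2},a_{t-3})^T$ this has the form (\ref{iss}), with $A^3=0$ and $N^3=-\frac12I$. So it is an ISS model. We have $H_{XY}=0$, $\Sg_{XY}=0$ and $H_{YX}=L$. The first two claims follow from Theorem III.

After downsampling,
\[
\bar x_k=a_{2k}+\tfrac12a_{2k-3},\qquad \bar y_k=a_{2k-1}+b_{2k}.
\]
Each series is white, and so is its own innovation. The only nonzero cross covariance is $E(\bar x_k\bar y_{k-1})=\frac12$. Hence $\bar y_k$ wgc $\bar x_k$. On the other hand $\bar y_k$ is orthogonal to $\cH_{k-1}(\bar z)$ and to $\bar x_k$, so $\bar x_k$ dn-sgc $\bar y_k$. \done

\rks
(i) In this example $(\fxy,\fyx)$ changes from $(\ln2,\,0)$ to $(0,\,\ln\frac{10}{9})$.

(ii) The argument for S-VII(a) takes the innovation of $\bar x_k$ to be uncorrelated with all earlier state noise. It is only guaranteed to be uncorrelated with earlier values of $\bar x$. In the example, the innovation $\bar x_{k+2}$ contains $a_{2k+1}$, which is part of the state noise at step $k$.

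(iii) That subsampling can create causality is not new; see \cite{ADD} and the references in \cite{BS17}. The example shows that strong non-causality, as defined in \cite{Solo}, does not prevent it.

\section{Conclusions}

The state space theory of Granger-Geweke causality needs only projections and linear algebra.
\begin{enumerate}
\item[(a)] The submodel theorem has a short direct proof, in which identity (\ref{key}) transfers stability from the joint model (Theorem I).
\item[(b)] A downsampled model is a submodel (Theorem II).
\item[(c)] The formulae for the GEMs follow directly (Theorem III).
\item[(d)] A block diagonal filter preserves the GEMs of all models exactly when it is minimum phase up to a scalar all pass factor (Theorem IV).
\item[(e)] Downsampling can reverse a unidirectional causal relation, even in the strong sense (Theorem V).
\end{enumerate}

\end{document}
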